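\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\def\up{\uparrow}
\def\dn{\downarrow}
\def\Tr{\mathrm{Tr}\,}
\def\avg#1{\langle #1\rangle}

\begin{document}
\title{Global stability of diagonal Larkin-Ovchinnikov pairing in the $p$-orbital bands of 2D and 3D optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the global minima of the mean-field theory of spin-imbalanced attractive fermions in the $p$-orbital bands of the square and cubic lattices, with no assumption on the spatial pattern.
When the intra-orbital pairings are decoupled, the $d$-dimensional problem reduces exactly to one Hubbard chain with attraction $(d+2)|U|/3$.
This holds at every coupling, filling and temperature, and diagonal stripes are global minima.
At weak coupling and zero temperature we solve the complete Hartree-Fock-Bogoliubov theory, in which inter-orbital pairing and density waves also compete.
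At generic fillings every ground state is locally a diagonal Larkin-Ovchinnikov state, whose amplitude and condensation energy we obtain with their prefactors.
The exception is a density wave, which wins when the ratio of the Fermi velocities exceeds about 62 in 2D and 48 in 3D.
\end{abstract}
\maketitle

When the Fermi surfaces of two spin components are mismatched, Cooper pairs may condense at a finite momentum.
The resulting Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) states \cite{ff,lo} have been sought for six decades \cite{kinnunen}.
In isotropic 2D and 3D systems one pair momentum connects only small patches of the two Fermi surfaces, and the gain in energy is small.
In 1D the nesting is perfect.
Mean-field theory then has exact soliton-lattice solutions \cite{machida}, and the density profiles of atoms in tubes support the FFLO picture \cite{liao}, but an isolated tube cannot order.

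Even within mean-field theory the stability of an FFLO state is hard to establish, because it has to be compared with every other spatial pattern.
The evidence in 2D and 3D comes from comparing selected patterns, or from numerical iteration in finite cells \cite{chiesa,rosenberg}.
The mathematical work on spin-imbalanced pairing, including the recent proof of a first-order transition, treats translation-invariant states \cite{fhs,lemm}.
The theorem of Ref.~\cite{deuchert} covers a regime in which that symmetry is unbroken.
We know of no published proof that a Larkin-Ovchinnikov (LO) state is the global minimum of a microscopic mean-field functional in 2D or 3D.

The $p$-orbital bands of optical lattices \cite{liliu} offer 1D nesting in higher dimensions.
Cai, Wang and Wu \cite{cai} proposed that on-site pair hopping locks the crossed $p_x$, $p_y$ and $p_z$ chains into an LO state with a diagonal wavevector.
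They supported this with numerical Bogoliubov-de Gennes (B-deG) solutions, and set inter-orbital pairing aside by a nesting argument.
Their calculation does not exclude states of lower energy, and the same flat Fermi surfaces are known to favor density waves \cite{zhang}.
Later results for these bands concern strong coupling, where ferromagnetism \cite{llw} and, in 1D, $\eta$-pairing \cite{kobayashi} appear.

In this article we prove two theorems for the model of Ref.~\cite{cai}.
The first reduces its B-deG theory exactly to one chain.
The second determines the weak-coupling ground states among all Gaussian states, with every term of the interaction retained.
It derives the sinusoidal form proposed in Ref.~\cite{cai}, gives its amplitude in closed form, and locates the boundary beyond which it fails.

We use a periodic lattice of even side $L$ in $d=2$ or $3$ dimensions, with orbitals $a=1,\dots,d$.
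After a gauge transformation that reverses the sign of the longitudinal hopping $t$, the band Hamiltonian is
\begin{equation}
H_0=-t\sum_{\vec r,a,\sigma}\big[p^\dagger_{a\sigma}(\vec r)p_{a\sigma}(\vec r+\hat e_a)+h.c.\big]
-\sum_{\vec r,a,\sigma}\mu_\sigma\, p^\dagger_{a\sigma}(\vec r)p_{a\sigma}(\vec r),
\end{equation}
where $\mu_{\up,\dn}=\mu\pm h/2$ and $h>0$.
The transverse term $H_\perp$ moves $p_a$ along the other axes with amplitude $t_\perp$.
We call the $p_a$ orbitals on a line parallel to $\hat e_a$ a chain.
There are $dL^{d-1}$ chains, and two chains share at most one site.

The contact interaction, with $U=-u<0$, Hund's coupling $2U/3$ and pair hopping $U/3$, can be written as
\begin{equation}
H_{int}=-\frac u3\sum_{\vec r}\sum_{aba'b'}
(\delta_{ab}\delta_{a'b'}+\delta_{aa'}\delta_{bb'}+\delta_{ab'}\delta_{ba'})\,
p^\dagger_{a\up}p^\dagger_{b\dn}p_{b'\dn}p_{a'\up}.
\end{equation}
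On each site define the matrices $\alpha_{ab}=\avg{p_{b\dn}p_{a\up}}$, $n_{\sigma,ab}=\avg{p^\dagger_{a\sigma}p_{b\sigma}}$ and $m_{ab}=\avg{p^\dagger_{a\up}p_{b\dn}}$.
In a Gaussian state Wick's theorem gives
\begin{align}
\avg{H_{int}}&=-\sum_{\vec r}\big[B(\alpha,\alpha)+B(n_\up,n_\dn)-B(m,m)\big],\label{eq:wick}\\
B(X,Y)&=\frac u3\big[\Tr X^\dagger\,\Tr Y+\Tr X^\dagger(Y+Y^T)\big].\nonumber
\end{align}
The form $B$ is positive semidefinite and does not mix diagonal with off-diagonal entries.
The diagonal entries of $\alpha$ contribute
\begin{equation}
g\sum_a|\alpha_{aa}|^2-\frac u3\sum_{a<b}|\alpha_{aa}-\alpha_{bb}|^2,
\qquad g=\frac{(d+2)u}{3}.
\label{eq:lock}
\end{equation}

We minimize two free energies over all Gaussian states.
The complete Hartree-Fock-Bogoliubov functional \cite{bls} is $F_{HFB}=\avg{H_0+H_\perp+H_{int}}-TS$.
The B-deG functional $F_B$ keeps only the part (\ref{eq:lock}) of the bracket in Eq.~(\ref{eq:wick}), that is, the intra-orbital pairings used in Ref.~\cite{cai}.
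Its analogue for a single chain is $F_1=\avg{H_{0,\rm chain}}-TS-g\sum_x|\alpha(x)|^2$.

\medskip\noindent\textbf{Theorem 1.}
{\it Let $t_\perp=0$. For all $u$, $\mu$, $h$, $T$ and $L$,
\begin{equation}
\min F_B=dL^{d-1}\min F_1 .
\end{equation}
A state is a minimum if and only if every chain minimizes $F_1$, the $\alpha_{aa}(\vec r)$ are equal on each site, and, for $T>0$, the chains are uncorrelated.
If $\phi(x)$ is the pairing of a minimum of $F_1$, then the stripe $\alpha_{aa}(\vec r)=\phi(x\pm y)$, or $\phi(x\pm y\pm z)$ in 3D, is the pairing of a minimum of $F_B$.}

\medskip\noindent\textit{Proof.}
Let $F_{1,c}$ and $S_c$ be the free energy and the entropy of the state restricted to the chain $c$.
By Eq.~(\ref{eq:lock}),
\begin{equation}
F_B=\sum_cF_{1,c}+T\Big(\sum_cS_c-S\Big)+\frac u3\sum_{\vec r}\sum_{a<b}|\alpha_{aa}-\alpha_{bb}|^2 .
\label{eq:reduce}
\end{equation}
The last two terms are non-negative, the first of them by subadditivity of the entropy.
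Along every chain the stripe is a translate or a reflection of $\phi$.
The product of the correspondingly translated or reflected chain states minimizes each $F_{1,c}$ and makes both terms vanish.
Hence the bound is attained, and the conditions for equality can be read off from Eq.~(\ref{eq:reduce}). $\square$
\medskip

Thus the B-deG phase diagram in 3D is that of 2D with $U$ rescaled by $5/4$.
The couplings $U=-3t$ in 2D and $U=-2.4t$ in 3D used in Ref.~\cite{cai} describe the same chain, with $g=4t$.

Theorem 1 also yields explicit FFLO regions at finite coupling.
At $T=0$ the energy per site of a chain with a uniform gap $\Delta\ge0$ is
\[
\Omega(\Delta)=\frac{\Delta^2}{g}+\int\frac{dk}{2\pi}\big[\epsilon_k-\max(E_k,h/2)\big],
\qquad \epsilon_k=-2t\cos k-\mu,\quad E_k=\sqrt{\epsilon_k^2+\Delta^2}.
\]
Suppose that $|\mu|+h/2<2t$ and that $\Omega$ has a global minimum at some $\Delta<h/2$.
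The branch $E_k-h/2$ then crosses zero with opposite slopes at two momenta $k_{1,2}\in(0,\pi)$, where $\epsilon_{k_1}=-\epsilon_{k_2}$.
Following Peierls, rotate the modes $k_1+p$ and $k_2+p$ into each other by the angle $\varepsilon/|p|$ for $p_0<|p|<p_1$, with $p_1$ small and $\varepsilon\ll p_0$.
Put $\ell=\ln(p_1/p_0)$.
The rotation costs a quasiparticle energy $O(\varepsilon^2\ell)$.
It produces a modulation $\delta\alpha$ of order $\varepsilon\ell$, because the relevant coherence factor is at least $1/2$, and so gains $g|\delta\alpha|^2\propto\varepsilon^2\ell^2$.
For large $\ell$ the gain wins.
By Eq.~(\ref{eq:reduce}), the minimum of $F_B$ per site then lies below that of every state with uniform pairing, including the normal state, by an amount independent of large $L$.
The entropy and $H_\perp/t_\perp$ are bounded per site, so this remains true for small nonzero $T$ and $t_\perp$.

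A minimum of $\Omega$ with $\Delta\ge h/2$ must equal the BCS gap $\Delta_0$.
The pairing is therefore modulated throughout $2\Delta_0<h<4t-2|\mu|$.
At $\mu=0$ and $\Delta\ge h/2$ we also have $\Omega(\Delta)\ge\Delta^2/g-\sqrt{2t^2+\Delta^2}\ge-g/4-2t^2/g$, whereas $\Omega(0)<-h/2$.
This gives the window $g/2+4t^2/g\le h<4t$.
For $g=4t$ it reads $3t\le h<4t$, which includes the field $h=3t$ studied in Ref.~\cite{cai}.

Next we determine the pattern itself and allow all the other channels to compete.
We label the system by the Fermi wavevectors $0<k_\dn<k_\up<\pi$ of its normal state at $t_\perp=0$, and keep them fixed as $u\to0$.
For $F_B$ they obey $-2t\cos k_\sigma=\mu_\sigma$.
For $F_{HFB}$ the Hartree shift $gk_{-\sigma}/\pi$ is added to the right side.
Write $\delta n_\sigma=n_\sigma-(k_\sigma/\pi)\mathbf 1$ and
\[
q_0=k_\up-k_\dn,\qquad k_0=\tfrac12(k_\up+k_\dn),\qquad v_\sigma=2t\sin k_\sigma,\qquad v=\tfrac12(v_\up+v_\dn).
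\]
The answer involves the two numbers
\begin{equation}
A=\Lambda e^{-2\pi v/g},\quad
\Lambda=\frac{4v\sin k_0\sqrt{\sin k_\up\sin k_\dn}}{\sin(q_0/2)};
\qquad
\lambda=\frac{\sqrt{d-1}}{d+2}\,\frac{v}{\sqrt{v_\up v_\dn}} .
\label{eq:A}
\end{equation}

\medskip\noindent\textbf{Theorem 2.}
{\it Let $T=0$, $q_0\ne\pi/2$ and $|t_\perp|\le uA/t$.
For $F_{HFB}$ assume also that $k_\up,k_\dn,k_0\neq\pi/2$ and $\lambda<1$.
Take $L\to\infty$ and then $u\to0$. For either functional:

(a) The ground state energy per site, measured from the normal state, is
\begin{equation}
\mathcal E=-[1+o(1)]\,\frac{dA^2}{2\pi v}.
\label{eq:energy}
\end{equation}

(b) For any fixed $R$, every ground state has, on boxes of side $Rt/A$, the form
\begin{equation}
g\,\alpha_{aa}(\vec r)=2Ae^{i\varphi}\cos(\vec Q\cdot\vec r+\theta)+o(A),
\qquad \vec Q=(\pm q_0,\dots,\pm q_0).
\label{eq:LO}
\end{equation}
Here $\varphi$, $\theta$ and $\vec Q$ may depend on the box but not on $a$. The error is a root mean square over the sites of the box and over its position.

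(c) The fields $g\alpha_{ab}$ with $a\ne b$ and $g\,\delta n_\sigma$ are $o(A)$ in root mean square.

If instead $\lambda>1$, an unpaired density wave lowers $F_{HFB}$ by an amount that exceeds the gain (\ref{eq:energy}) by a factor exponentially large in $t/u$.}
\medskip

The idea of the proof is to bound the energy from below by a quadratic form in the density matrix, using the Pauli principle with adjustable weights.
This is a variant of the Birman-Schwinger method of BCS theory \cite{hs,deuchert}.
The bound is sharp, and its remainder terms fix the pattern.

\medskip\noindent\textit{Proof.}
We set $t=1$ and omit terms that vanish as $L\to\infty$.
Sums and traces over modes are divided by $L^d$, and $\|\cdot\|$ is the root mean square over sites.
The positive constants $C$ and $c$ do not depend on $u$ or $L$.
We treat $F_{HFB}$. The proof for $F_B$ follows by omitting the terms it does not contain.

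A mode $i$ is specified by a chain, a spin and a momentum $k$ along the chain.
Its energy is $e_\sigma(k)=2(\cos k_\sigma-\cos k)$.
Put $b_i=c_i$ outside the Fermi sea and $b_i=c_i^\dagger$ inside it, and let $\gamma_{ij}=\avg{b_j^\dagger b_i}$ and $\kappa_{ij}=\avg{b_jb_i}$.
The terms linear in $\delta n$ are absorbed by the Hartree shift, so that
\begin{equation}
\mathcal E=K+L^{-d}\avg{H_\perp}-L^{-d}\sum_{\vec r}\big[B(\alpha,\alpha)+B(\delta n_\up,\delta n_\dn)-B(m,m)\big],
\qquad K=\Tr|e|\gamma .
\label{eq:E}
\end{equation}
Each on-site amplitude $X=\alpha,\delta n,m$ is a sum $X^\kappa+X^\gamma$ of parts linear in $\kappa$ and in $\gamma$.
Each operator $p_{a\sigma}(\vec r)$ has the form $b(f)+b^\dagger(f')$.
Let $\rho(\vec r)$ be the sum of $\avg{b^\dagger(f)b(f)}$ over the $4d$ site functions $f,f'$ at $\vec r$.
This is the density of excitations, and $|X^\gamma|\le C\rho$.

\medskip
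(i) \textit{Trial state.}
The modes $(k,\up)$ and $(q_0-k,\dn)$ of a chain are both filled or both empty when $k$ lies in the set $\mathcal S$, the complement of the interval $(-k_\up,k_\up-2k_\dn)$.
Their mean energy is
\[
\xi_k=2\cos(q_0/2)\,[\cos k_0-\cos(k-q_0/2)].
\]
On $\mathcal S$ it vanishes only at $k_\up$, with slope $v$.
A primitive of $\sin k_0/(\cos k_0-\cos z)$ is $\ln|\sin\frac{z-k_0}2/\sin\frac{z+k_0}2|$.
Excluding $|k-k_\up|<p_0$ for small $p_0$, we therefore find
\[
\int\frac{dk}{2\pi}\frac1{2|\xi_k|}\simeq\frac1{4\pi v}\ln\frac{4\sin k_\up\sin k_\dn\sin^2k_0}{p_0^2\sin^2(q_0/2)} .
\]
With a gap $\tilde A\ll p_0$, the excluded interval contributes $(2\pi v)^{-1}\ln(2vp_0/\tilde A)$.
Hence, as $\tilde A\to0$,
\begin{equation}
\int_{\mathcal S}\frac{dk}{2\pi}\,\frac1{2\sqrt{\xi_k^2+\tilde A^2}}=\frac1{2\pi v}\ln\frac\Lambda{\tilde A}+o(1).
\label{eq:gap}
\end{equation}
At $\tilde A=A$ this equals $1/g+o(1)$.

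Let $\tilde E_k=\sqrt{\xi_k^2+A^2}$.
For $|k-k_\up|<u$, put the two modes in the BCS state with pair amplitude $A/2\tilde E_k$, and do the same for their mirror images, whose total momentum is $-q_0$.
This uses exactly the modes within $u$ of a Fermi point.
On the remaining modes act with $\exp(\frac12\sum Y_{ij}b_i^\dagger b_j^\dagger)$, where $|Y_{ij}|=A/2|\xi_k|$ for the pairs in $\mathcal S$ and their mirror images.
The signs are chosen to make the pair amplitudes positive.
The matrix $Y$ has norm $O(A/u)$, so lowest-order perturbation theory in $Y$ has an exponentially small relative error.

The result is $\alpha(x)=2A\chi'\cos q_0x$ with $\chi'=1/g+o(1)$, since the omitted pairs change the integral (\ref{eq:gap}) by $O(u)$.
Each pair has kinetic energy $A^2/2\tilde E_k-(\tilde E_k-|\xi_k|)^2/2\tilde E_k$, and the second term integrates to $[1+o(1)]A^2/4\pi v$.
Arrange the chains in diagonal stripes as in Theorem 1.
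Then $m=0$, $\avg{H_\perp}=0$ and $\delta n=O(A)$, so
\begin{equation}
\mathcal E\le d\Big[2A^2\chi'(1-g\chi')-\frac{A^2}{2\pi v}\Big]+o(A^2)=-[1+o(1)]\frac{dA^2}{2\pi v}.
\label{eq:upper}
\end{equation}

\medskip
(ii) \textit{A pointwise bound.}
From now on the state is a ground state.
Its generalized density matrix is supported on the non-positive spectrum of its own B-deG operator $\mathrm{diag}(|e|,-|e|)+V$, where $V$ contains $H_\perp$ and the on-site mean fields.
Let $\omega$ be the operator norm of $V$ plus $1/L$. Clearly $\omega\le Cu$.

We use the Davis-Kahan inequality \cite{dk}: the spectral projection of a Hermitian matrix on $[E,\infty)$, times that of its perturbation by $V$ on $(-\infty,0]$, has norm at most $\omega/E$.
It follows that $\avg{b^\dagger(f)b(f)}\le(\omega/E)^2$ for a normalized $f$ built from modes with $|e|\ge E$.
Split each site function into the core $|e|<\omega$, labeled $j=0$, and the shells $2^{j-1}\omega\le|e|<2^j\omega$.
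The $j$-th piece has squared norm at most $C2^j\omega$.
Summing over the pieces gives
\[
\rho(\vec r)\le C\omega,\qquad |X^\kappa(\vec r)|\le C\omega\sum_{j,j'}2^{-|j-j'|/2}\le C\omega\ln(1/\omega).
\]
Self-consistency requires $\omega\le Cu\,\omega\ln(1/\omega)+C|t_\perp|+C/L$, and therefore $\omega\le e^{-c/u}$.

Fix a small $\eta>0$.
Let $\alpha^>$ be the part of the $\alpha_{aa}^\gamma$ in which at least one of the two modes has $|e|\ge\eta$.
Such modes hold at most $K/\eta$ excitations per site, so the Schwarz inequality gives
\begin{equation}
\|\alpha^>\|^2\le Ce^{-c/u}K .
\label{eq:far}
\end{equation}

\medskip
(iii) \textit{The kinetic energy.}
Fix $s>0$ and introduce the weights $w_\sigma(k)=[e_\sigma(k)^2+(sAv_\sigma/v)^2]^{1/2}$.
With $\nu_i=\gamma_{ii}$ and $\nu_i^*=\frac12(1-|e_i|/w_i)$ we have the identity
\[
|e_i|\nu_i=w_i\nu_i(1-\nu_i)+w_i(\nu_i-\nu_i^*)^2-w_i\nu_i^{*2}.
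\]
The generalized density matrix lies between 0 and 1, which implies $\nu_i(1-\nu_i)\ge\sum_{j\ne i}(|\gamma_{ij}|^2+|\kappa_{ij}|^2)$.
Therefore
\begin{equation}
K\ge P+G+D-K_0,
\label{eq:pauli}
\end{equation}
where
\begin{gather*}
P=\sum_{i<j}(w_i+w_j)|\kappa_{ij}|^2,\qquad G=\sum_{i<j}(w_i+w_j)|\gamma_{ij}|^2,\\
D=\sum_iw_i(\nu_i-\nu_i^*)^2,\qquad K_0=\sum_iw_i\nu_i^{*2}=[1+o(1)]\frac{ds^2A^2}{2\pi v}.
\end{gather*}
The value of $K_0$ follows from $\int de\,(w-|e|)^2/w=w_0^2$ for $w=\sqrt{e^2+w_0^2}$.

To control $\rho$ we use Rumin's argument \cite{rumin}, which was applied to the Fermi sea in Ref.~\cite{flls}.
Let $0\le\gamma'\le\varepsilon$ have density $\rho'$, and let $\rho'_E$ be its density after projection on $|e|>E$.
Then $\sqrt{\rho'_E}\ge\sqrt{\rho'}-\sqrt{C\varepsilon E}$, so $\rho'_E\ge\rho'/4$ for $E\le\rho'/4C\varepsilon$.
Integrating over $E$ and averaging over sites yields $\|\rho'\|^2\le C\varepsilon\,\Tr|e|\gamma'$.
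Apply this to $\min(\gamma,\sqrt u)$ with $\varepsilon=\sqrt u$, and to the rest of $\gamma$ with $\varepsilon=1$.
The rest is at most $\gamma^2/\sqrt u$, and $\Tr|e|\gamma^2\le G+2D+2K_0$. Thus
\begin{equation}
\|\rho\|^2\le C\sqrt u\,K+C(G+D+K_0)/\sqrt u .
\label{eq:LT}
\end{equation}

The error terms below are bounded by multiples of $Z=u\|\rho\|^2+u^{-1}\|\alpha^>\|^2$.
By Eqs.~(\ref{eq:far}) and (\ref{eq:LT}), any fixed multiple of $Z$ is at most $u^{5/4}K+C\sqrt u\,(G+D+K_0)$.
Applying Eq.~(\ref{eq:pauli}) to the remaining $(1-u^{5/4})K$, we obtain for any fixed $C$
\begin{equation}
K-CZ\ge(1-u^{5/4})P+(1-u^{1/4})G-[1+o(1)]K_0 .
\label{eq:budget}
\end{equation}

\medskip
(iv) \textit{The competing channels.}
The term $B(m,m)$ is non-negative and can be dropped.
The transverse hopping conserves spin and the momentum along the chains, so it involves only $\gamma$.
Its size is at most $C|t_\perp|\,\|\rho\|\le Z+CuA^2$.

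Let $P_\times$ be the part of $P$ from modes on two crossing chains.
These chains meet at one site, and $\iint dk\,dk'/(w+w')\le C$.
The Schwarz inequality then gives $\|X^\kappa_{ab}\|^2\le CP_\times$ for $a\neq b$.
All off-diagonal terms in Eq.~(\ref{eq:E}), including inter-orbital pairing, are thus bounded by $CuP_\times+CZ$.

Let $P_n$ be the part of $P$ from particle-hole pairs with the same spin on the same chain.
Define $\chi_\sigma(q)=\int\frac{dk}{2\pi}[w_\sigma(k)+w_\sigma(k+q)]^{-1}$, where exactly one of $k$ and $k+q$ is filled.
Normalize Fourier components by $\sum_{\vec q}|X(\vec q)|^2=\|X\|^2$.
Each pair contributes to both $q$ and $-q$, so the Schwarz inequality gives
\begin{equation}
P_n\ge\frac12\sum_{\vec q,a,\sigma}\frac{|\delta n^\kappa_{\sigma,aa}(\vec q)|^2}{\chi_\sigma(q_a)} .
\label{eq:dens}
\end{equation}
The function $\chi_\sigma$ is bounded outside fixed small neighborhoods of $\pm2k_\sigma$.
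Inside them it is at most $(2\pi v_\sigma)^{-1}\ln(1/A)+C\le v/(gv_\sigma)+C$.
The assumptions on $k_\up$, $k_\dn$ and $k_0$ make the four neighborhoods disjoint.

The diagonal $\kappa$ parts contribute to the Hartree term at most $P_n$ times the largest norm, over $\vec q$, of the matrix
\[
N_{ab}=\frac u3(1+2\delta_{ab})\sqrt{\chi_\up(q_a)\chi_\dn(q_b)} .
\]
An entry is $O(\sqrt u)$ unless $q_a$ is near $\pm2k_\up$ and $q_b$ is near $\pm2k_\dn$.
The exceptional entries form a $d_1\times d_2$ block with $d_1+d_2\le d$, which does not meet the diagonal.
Each is at most $v/[(d+2)\sqrt{v_\up v_\dn}]+o(1)$.
Since $d_1d_2\le d-1$, the norm is at most $\lambda+o(1)$.
Equation (\ref{eq:dens}) also gives $u\|\delta n^\kappa_{\sigma,aa}\|^2\le CP_n$.
The terms containing $\delta n^\gamma$ therefore cost at most $\varepsilon P_n+CZ/\varepsilon$ for any $0<\varepsilon<1$.
For $\lambda<1$ the whole diagonal Hartree term is bounded by $(1-c)P_n+CZ$.

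\medskip
(v) \textit{The pairing channel.}
On one chain the unitary Fourier transform of $\alpha_{aa}$ is $\alpha(q)=L^{-1/2}\sum_kz_k$, with $z_k=\avg{c_{q-k,\dn}c_{k\up}}$.
Up to sign and conjugation, $z_k$ is an element of $\kappa$ if the two modes are both filled or both empty, and an element of $\gamma$ otherwise.
None of these elements was used in step (iv).

Consider the window $q=q_0+l$ with $|l|\le u$, and its mirror image.
The elements of $\gamma$ occur for $k$ between $k_\up$ and $k_\up+l$, and for $k\in(-k_\up,k_\up-2k_\dn+l)$.
On the second interval the two energies never vanish together, so for small $\eta$ it makes up precisely $\alpha^>(q)$.
Define $\beta=\alpha-\alpha^>$ in the windows and $\beta=\alpha^\kappa$ outside them.
Then $g|\alpha(q)|^2$ is at most $g(1+u^2)|\beta(q)|^2$ in the windows and $2g|\beta(q)|^2$ outside, up to terms that sum to $CZ$.

Let $W_k$ be the coefficient of $|z_k|^2$ on the right side of Eq.~(\ref{eq:budget}).
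Summing over the $k$ that enter $\beta(q)$, we have the identity
\begin{equation}
\sum_kW_k|z_k|^2=\frac{|\beta(q)|^2}{\chi(q)}+\sum_kW_k\Big|z_k-\frac{\beta(q)}{\sqrt L\,\chi(q)W_k}\Big|^2,
\qquad \chi(q)=\frac1L\sum_k\frac1{W_k}.
\label{eq:square}
\end{equation}
Let $\mathcal R$ denote the last term, summed over $q$ and over the chains and divided by $L^d$.

Outside the windows $\chi\le C\ln(1/u)$.
In particular $\chi$ is bounded near $q=\pm2k_0$, where the allowed $k$ close to the Fermi points fill only an interval of length $|q\mp2k_0|$.
In the windows we may replace $W_k$ by $w_\up(k)+w_\dn(q-k)$ with an error $o(1)$ in $\chi$.
Indeed, the elements of $\kappa$ contribute $O(1/u)$ and those of $\gamma$ contribute $O(1)$.
Linearizing the bands for $|k-k_\up|<\sqrt u$ changes $\chi$ by $O(\sqrt u)$, and so does setting $l=0$ for the other $k$.
Comparison with Eq.~(\ref{eq:gap}) gives, uniformly in $l$,
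\begin{gather}
\chi(q_0+l)=\frac1g-\frac{\ln s+\Phi(vl/sA)}{2\pi v}+o(1),\label{eq:chi}\\
\Phi(y)=\frac12\int dx\Big[\frac{r_\up}{J(x)}+\frac{r_\dn}{J(x-y)}-\frac1{r_\up J(x)+r_\dn J(x-y)}\Big].\nonumber
\end{gather}
Here $J(x)=\sqrt{1+x^2}$ and $r_\sigma=v_\sigma/2v$, and we used $\int dx\,[1/J(x)-1/J(x-y)]=0$.
Since $r_\up+r_\dn=1$, convexity makes the integrand non-negative.
Thus $\Phi(0)=0$, $\Phi(y)>0$ for $y\ne0$, and $\Phi$ grows like $\ln|y|$.

Now use $1/\chi\ge g+g^2(1/g-\chi)$, and let $\Delta_a(\vec r)=g\beta$ on the $p_a$ chains.
Write $\Phi_q$ for $\Phi(vl/sA)$ in the windows and for 1 outside them.
Equations (\ref{eq:lock}), (\ref{eq:E}), (\ref{eq:budget}) and (\ref{eq:square}), together with step (iv), give
\begin{align}
\mathcal E\ge{}&-[1+o(1)]\frac{ds^2A^2}{2\pi v}
+\frac1{2\pi v}\sum_{a,\vec q}\big[\ln s+\Phi_{q_a}-o(1)\big]|\Delta_a(\vec q)|^2\nonumber\\
&+\mathcal R+\frac u3\sum_{a<b}\|\alpha_{aa}-\alpha_{bb}\|^2+Z+c(P_n+P_\times).
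\label{eq:main}
\end{align}

\medskip
(vi) \textit{The energy.}
Let $M=\sum_a\|\Delta_a\|^2/(dA^2)$, which does not depend on $s$.
Equations (\ref{eq:upper}) and (\ref{eq:main}) imply $[\ln s-o(1)]M\le s^2-1+o(1)$ for each fixed $s$.
Taking $s>1$ shows that $M$ is bounded.
Letting $s$ approach 1 from both sides shows that $M\to2$.

Now put $s=1$.
The two bounds match, which proves (a).
Moreover, the term with $\Phi$ and every term in the second line of Eq.~(\ref{eq:main}) are $o(A^2)$.
The bounds of step (iv) then prove (c).
We also obtain $\|g\alpha_{aa}-\Delta_a\|=o(A)$ and $\|\Delta_a-\Delta_b\|=o(A)$.
Finally, there is an $\varepsilon_u\to0$ such that $\Delta_a=\Delta_a^++\Delta_a^-+o(A)$, where $\Delta_a^\pm$ collects the components with $|q_a\mp q_0|\le\varepsilon_uA$.

\medskip
(vii) \textit{The pattern.}
We first show that $|\Delta_a^\pm|$ is nearly constant.
Fix a small $\varepsilon$.
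On a chain, form a normalized wave packet centered at $x$ from equal amounts of the $\up$ modes with $0<k-k_\up<\varepsilon A$.
Form a second one from the $\dn$ modes with $-\varepsilon A<k+k_\dn<0$.
Their pair amplitude $\mathcal F(x)$ obeys $|\mathcal F|\le1/2$, as for any two fermion modes.

For these modes $W_k=2A[1+O(\varepsilon)+o(1)]$ and $1/\chi=g[1+o(1)]$.
Replace $z_k$ by $\beta(q)/(\sqrt L\chi W_k)$.
By the Schwarz and Parseval relations, this changes $\mathcal F$ by a mean square of at most $C\mathcal R/(\varepsilon A^2)=o(1)$.
After the replacement, $\mathcal F$ is $\Delta_a/2A$ filtered by the factor $1-|l|/\varepsilon A$ on $|l|<\varepsilon A$, up to a relative error $O(\varepsilon)+o(1)$.
The filter tends to 1 on the support of $\Delta_a^+$.
Hence $\|\mathcal F-\Delta_a^+/2A\|\le C\varepsilon+o(1)$.

Since $\varepsilon$ is arbitrary, the excess of $|\Delta_a^+|$ over $A$ is $o(A)$ in root mean square.
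The same holds for $\Delta_a^-$.
Combined with $M\to2$, this forces
\begin{equation}
\big\|\,|\Delta_a^\pm|-A\,\big\|=o(A)\qquad\text{for all }a.
\label{eq:modulus}
\end{equation}

The $\Delta_a$ agree up to $o(A)$, so their common Fourier weight lies near the $2^d$ points $q_0\vec\tau$, with $\vec\tau\in\{\pm1\}^d$.
Let $A\zeta_\tau(\vec r)$ be the part of $\Delta_1$ with $|q_a-\tau_aq_0|\le\varepsilon_uA$ for all $a$.
In root mean square,
\begin{equation}
\Delta_a^\pm=A\sum_{\tau_a=\pm1}\zeta_\tau+o(A),\qquad
\zeta_\tau(\vec r+\vec n)=e^{iq_0\vec\tau\cdot\vec n}\zeta_\tau(\vec r)+O(\varepsilon_uA|\vec n|).
\label{eq:slow}
\end{equation}
By Eq.~(\ref{eq:modulus}), the site average of $\Theta(\zeta(\vec r))$ tends to zero, where
\[
\Theta(\zeta)=\sum_{a,\pm}\ \sum_{\vec n\in\{0,1,2\}^d}
\Big(\Big|\sum_{\tau_a=\pm1}\zeta_\tau e^{iq_0\vec\tau\cdot\vec n}\Big|-1\Big)^2 .
\]

Suppose that $\Theta(\zeta)=0$.
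Each inner sum runs over one face of the cube $\{\pm1\}^d$, or one side of the square in 2D.
Its squared modulus contains only the frequencies $0$ and $\pm2q_0$ in each direction.
These are distinct modulo $2\pi$ because $q_0\ne\pi/2$, so the values at $\vec n\in\{0,1,2\}^d$ determine all its Fourier coefficients.
Those at nonzero frequency must vanish.
If two or more $\zeta_\tau$ on the face were nonzero, the lexicographically first and last would produce a coefficient that nothing cancels.
Every face therefore carries exactly one nonzero $\zeta_\tau$, and it has modulus 1.
It follows that exactly two $\zeta_\tau$ are nonzero and that they sit at opposite corners.

The function $\Theta$ is continuous and grows quadratically at infinity.
Hence the mean square distance of $\zeta(\vec r)$ from this zero set tends to zero.
By Eq.~(\ref{eq:slow}), the value of $\zeta$ at one site determines it throughout a box of side $R/A$, with an error $O(R\varepsilon_u)$.
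Two opposite plane waves of modulus $A$ add up to Eq.~(\ref{eq:LO}). This proves (b).

\medskip
(viii) \textit{The density wave.}
Let $\lambda>1$. Choose $1/\lambda<y<1$ and put $E_0=A^y$.
Excite $\up$ particle-hole pairs of momentum $\pm2k_\up$ on the $p_x$ chains, and $\dn$ pairs of momentum $\pm2k_\dn$ on all other chains.
Use only pairs with $|e|+|e'|>E_0$, with amplitudes $|Y|=\varepsilon E_0x_\sigma/(|e|+|e'|)$, where $x_\sigma$ is of order one and $\varepsilon$ is small.
Choose the phases so that all modulations follow $\cos\vec q\cdot\vec r$, where $q_x=2k_\up$ and the other components equal $2k_\dn$.

The matrix $Y$ has at most two entries per row and norm $O(\varepsilon)$.
Up to relative errors $O(\varepsilon)$, a chain then has the density modulation $2\varepsilon E_0x_\sigma\chi'_\sigma\cos\vec q\cdot\vec r$ and the kinetic energy $\varepsilon^2E_0^2x_\sigma^2\chi'_\sigma$ per site.
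Here $\chi'_\sigma=yv/(gv_\sigma)+O(1)$.
The Hartree energy is $-\frac{2u}3(d-1)\varepsilon^2E_0^2x_\up x_\dn\chi'_\up\chi'_\dn$.
Taking $x_\up^2\chi'_\up=(d-1)x_\dn^2\chi'_\dn$ gives
\[
\mathcal E=2\varepsilon^2E_0^2x_\up^2\chi'_\up\,[1-y\lambda+O(\varepsilon)+o(1)]\le-cA^{2y}.
\]
This proves the last statement. $\square$
\medskip

We close with the physical content and the limits of these results.
The condition $\lambda<1$ reads
\[
\frac{v_\up}{v_\dn}+\frac{v_\dn}{v_\up}<62\ \ \text{(2D)},\qquad
\frac{v_\up}{v_\dn}+\frac{v_\dn}{v_\up}<48\ \ \text{(3D)}.
\]
Apart from the excluded commensurate fillings, the LO state therefore occupies the whole partially polarized region at weak coupling, except for thin strips where one Fermi level is close to a band edge.
Fulde-Ferrell plane waves, checkerboards and phase-separated mixtures are all ruled out.
The competing state in the strips is a spin-imbalanced relative of the density waves of Ref.~\cite{zhang}.
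Its wavevector $(2k_\up,2k_\dn)$ differs from the wavevector $2\vec Q$ of the LO nodal pattern, so site-resolved imaging could tell the two apart.
As a check, for $F_B$ at $\mu=0$ and $h\ll t$, Eq.~(\ref{eq:A}) becomes $A=\Delta_0^2/2h$ with $\Delta_0=8te^{-2\pi t/g}$, the high-field limit of the 1D soliton lattice \cite{machida}.

Both theorems concern mean-field theory in a homogeneous lattice.
They do not include quantum or thermal fluctuations of the order parameter, or a trap.
Theorem 2 controls the pattern over any fixed number of coherence lengths, and its tolerance to $t_\perp$ is smaller than the gap.
At finite coupling we have proved that the pairing is modulated for $F_B$ in the windows above, but we have not determined its profile.

In summary, the B-deG theory of the $p$-orbital bands is exactly that of a single chain, with diagonal stripes as global minima at any coupling and temperature.
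At weak coupling and generic filling, the diagonal LO state remains the ground state when all pairing, density and spin channels are allowed, up to a sharp threshold in the ratio of the Fermi velocities.
Its amplitude and condensation energy are given by Eqs.~(\ref{eq:A}) and (\ref{eq:energy}).

\end{document}
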